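\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts,geometry,hyperref}
\numberwithin{equation}{section}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Area}{\operatorname{Area}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\newtheorem{setup}[thm]{Set-up}

\begin{document}

\title{On lower bounds for volumes of foliations defined by fibrations}
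\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14D06, 32S65, 32G15, 14D05}

\begin{abstract}
We study whether the volumes of foliations of general type are bounded away from zero, for foliations on surfaces defined by fibrations. We give an explicit lower bound for the volume which depends only on the monodromy group as an abstract group, and not on the genus of the leaves. As a consequence, the volumes are uniformly bounded below when the monodromy group is isomorphic to a linear group of bounded degree. We also prove an inequality between the modular invariants of a fibration and the bottom of the spectrum of its monodromy cover. It shows that the volume is at least $\frac{1}{126}$ when the orbifold monodromy is injective. The question for arbitrary fibrations remains open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, the ground field is $\Cc$.

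The canonical volumes of varieties of general type of a given dimension form a well-ordered set, and in particular have a positive minimum \cite{HMX14}. It is not known whether foliations behave in the same way. The following question is attributed to Pereira, see \cite[Question 0.4]{HL21}, \cite[Section 3]{Cas21}, and \cite[Question 1.2]{ST26}.

\begin{ques}\label{ques: main}
Do the volumes of foliated surfaces of general type have a positive lower bound? Do they form a well-ordered set?
\end{ques}

As pointed out in \cite{ST26}, the question is open even for algebraically integrable foliations. Such a foliation $\Ff$ of general type is birationally defined by a non-isotrivial fibration $f: X\rightarrow C$ of genus $g\geq 2$, and $\vol(\Ff)$ is the modular invariant $\kappa(f)$. Since the moduli space of stable curves is projective, there is a lower bound for each fixed $g$. In arbitrary dimension and rank, the volumes of canonical algebraically integrable foliations are discrete once the volume of the general leaf is fixed \cite{HJLL24}. The difficulty is to remove the dependence on the leaves. Bounds of this kind are known under geometric assumptions: when the foliation has positive geometric genus \cite{LT24,GHL26}, and when $f$ is hyperelliptic, where the optimal bound is $\frac{1}{15}$ \cite{Hyp26}. See also \cite{ST26} for results on special ambient varieties.

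In this paper we obtain genus-independent bounds from the monodromy of $f$. We assume nothing about the genus or gonality of the fibers, the base curve, the singular fibers, or the plurigenera of $\Ff$. We do not settle Question \ref{ques: main} in full. Our results concern its first part, they require a condition on the monodromy, and they do not address foliations without a first integral.

\medskip

\noindent\textbf{Fibrations with linear monodromy}. Let $\Mod_g$ be the mapping class group of genus $g$, and let $\Gamma_f\subset\Mod_g$ be the monodromy group of $f$. Our first result gives a positive lower bound when $\Gamma_f$ is linear of bounded degree.

\begin{thm}[Lower bound for linear monodromy]\label{thm: linear}
For every positive integer $d$ there is a real number $c(d)>0$ with the following property. Let $\Ff$ be the foliation defined by a non-isotrivial fibration $f$ of any genus $g\geq 2$. Suppose that $\Gamma_f$, or its image in $\Sp(2g,\Zz)$, has a homomorphism with amenable kernel to $\GL_d(k)$ for some field $k$. Then
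$$\vol(\Ff)\geq c(d).$$
\end{thm}

The homomorphism is one of abstract groups. It need not come from the cohomology of the fibers, and its image need not be discrete. For instance, $d=2$ covers all monodromy groups that are Fuchsian or Kleinian up to a finite kernel and lift to $\operatorname{SL}_2(\Cc)$, and $d=3$ covers them without the lifting assumption. This includes the fibrations over Teichm\"uller curves, which exist in every genus.

\medskip

\noindent\textbf{An explicit bound}. For a group $Q$, let $N(Q)$ be the least positive integer $N$ with the following property: if a finite symmetric subset $1\in S\subset Q$ generates a non-amenable group, then $S^N$ contains two elements that freely generate a free group. We put $N(Q)=\infty$ if there is no such integer. Theorem \ref{thm: linear} follows from the next result and the strong Tits alternative of Breuillard \cite{Bre08}.

\begin{thm}[Explicit lower bound]\label{thm: explicit}
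Let $\Ff$ be the foliation defined by a non-isotrivial fibration $f$ of genus $g\geq 2$. Over the smooth locus of $f$, let $\mathbb V\subset R^1f_*\Rr$ be a real sub-variation of Hodge structure with non-constant period map. Let $Q$ be any quotient of $\Gamma_f$ through which the monodromy of $\mathbb V$ factors. Then
$$\vol(\Ff)\geq\frac{1}{2300\,N(Q)^2}.$$
\end{thm}

One may always take $\mathbb V=R^1f_*\Rr$ and $Q=\Gamma_f$. Theorem \ref{thm: explicit} also applies to groups that are not known to be linear:

\begin{cor}\label{cor: products}
For every positive integer $d$ there is a real number $c'(d)>0$ with the following property. Let $\Ff$ and $f$ be as above. Suppose that $\Gamma_f$ has a homomorphism with amenable kernel to a product of any finite number of groups, each of the form $\GL_d(k)$ or $\Mod_h$ with $2\leq h\leq d$. Then $\vol(\Ff)\geq c'(d)$.
\end{cor}

\medskip

\noindent\textbf{A spectral inequality}. For $p\in C$, let $m_p\in\{1,2,\dots,\infty\}$ be the order in $\Mod_g$ of the local monodromy at $p$. These numbers make $C$ an orbifold, whose canonical class has degree
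$$\chi(f):=2g(C)-2+\sum_{p\in C}\left(1-\frac{1}{m_p}\right).$$
The monodromy factors through the orbifold fundamental group. Its kernel defines a hyperbolic Riemann surface $\widehat C$ with an action of $\Gamma_f$. Let $\mu_0(f)$ be the bottom of the $L^2$-spectrum of $\widehat C$ for the metric of curvature $-1$.

\begin{thm}[Spectral inequality]\label{thm: spectral}
The modular invariants of a non-isotrivial fibration $f$ of genus $g\geq 2$ satisfy
$$\kappa(f)+\lambda(f)\geq 2\,\mu_0(f)\,\chi(f).$$
\end{thm}

This goes in the opposite direction to the Arakelov inequality, and $g$ does not appear in it.

\begin{cor}\label{cor: injective}
Let $\Ff$ be the foliation defined by a non-isotrivial fibration $f$ of genus $g\geq 2$. If the orbifold fundamental group of $C$ injects into $\Mod_g$, then
$$\vol(\Ff)\geq\frac{\chi(f)}{3}\geq\frac{1}{126}.$$
\end{cor}

\medskip

\noindent\textit{Structure of the proof}. We pull back the Bergman metric of Teichm\"uller space to the base of $f$. The proof of Theorem \ref{thm: explicit} then has four steps.
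\begin{enumerate}
\item The Bergman kernel defines a metric on the log canonical bundle of the moduli stack. Hence the area of the base is at most $\pi(\kappa(f)+\lambda(f))$.
\item The kernel also defines an equivariant $1$-Lipschitz map to the unit sphere of $\ell^2(Q)$. By Kesten's theorem, loops that are short compared with $1/N(Q)$ generate an amenable subgroup of $Q$.
\item A surface of small area has a cover of multiplicity at most two by sets of small diameter. So if $\kappa(f)$ is small, the base has such a cover by sets with amenable monodromy.
\item The existence of such a cover forces the period map of $\mathbb V$ to be constant.
\end{enumerate}
Constants depending on $g$ occur only in the last step, where their size does not matter. Theorem \ref{thm: spectral} is proved by using the Bergman kernel as a family of test functions.

Several of these ideas come from Riemannian geometry. Equivariant maps to a Hilbert sphere underlie the spherical volume of Besson, Courtois and Gallot \cite{BCG91}, and the map defined by the Bergman kernel goes back to Kobayashi \cite{Kob59}. Step (3) is the two-dimensional case of a theorem of Guth \cite{Gut17}. We prove it by the argument of Papasoglu \cite{Pap20} in order to have an explicit constant. Step (4) is an instance of Gromov's vanishing theorem for amenable covers \cite{Gro82}, applied to the bounded K\"ahler class (cf. \cite{BIW10}). We give a direct proof that allows punctures.

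\medskip

\noindent\textit{Structure of the paper}. Section \ref{sec: preliminaries} recalls what we need about fibrations and groups. Section \ref{sec: bergman} studies the Bergman metric on the base, and Section \ref{sec: covers} deals with covers of multiplicity two. The main results are proved in Section \ref{sec: proofs}.

\section{Preliminaries}\label{sec: preliminaries}

We refer to \cite{Bru15} for foliations on surfaces, and to \cite{ACG11} for moduli of curves and Teichm\"uller space.

\subsection{Fibrations and modular invariants}

A \emph{fibration} $f: X\rightarrow C$ is a surjective morphism with connected fibers from a smooth projective surface to a smooth projective curve. The volume of a foliation is the volume of its canonical divisor on any model with reduced singularities.

Suppose that $f$ has genus $g\geq 2$. Choose a finite cover $C'\rightarrow C$ of degree $e$ over which $f$ has a stable model $f': X'\rightarrow C'$. The \emph{modular invariants} of $f$ are
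$$\kappa(f):=\frac1e\,\omega_{X'/C'}^2,\qquad \lambda(f):=\frac1e\deg f'_*\omega_{X'/C'},\qquad \delta(f):=\frac1e\deg_{C'}\delta,$$
where $\delta$ is the boundary divisor of the stack $\overline{\mathcal M}_g$. They do not depend on $C'$. We will use Noether's formula and the slope inequality \cite{Xia87,CH88}:
\begin{equation}\label{equ: slope}
12\lambda(f)=\kappa(f)+\delta(f),\qquad \kappa(f)\geq\left(4-\frac4g\right)\lambda(f)\geq 2\lambda(f).
\end{equation}

The following lemma is well known (cf. \cite{LT24}).

\begin{lem}\label{lem: vol is kappa}
Let $\Ff$ be the foliation defined by a fibration $f: X\rightarrow C$ of genus $g\geq 2$. Then $\vol(\Ff)=\kappa(f)$.
\end{lem}
\begin{proof}
After blowing up, we may assume that all fibers have simple normal crossing support, so that $\Ff$ has reduced singularities. Let $\Sigma\subset C$ be a finite set containing the critical values of $f$ and of $C'\rightarrow C$, and let $D:=(f^{-1}\Sigma)_{\mathrm{red}}$. Then
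$$K_{\Ff}=K_X+D-f^*(K_C+\Sigma).$$
Let $Y$ be the normalization of $X\times_CC'$, and let $\Sigma',D_Y,D'$ be the reduced preimages of $\Sigma$ in $C',Y,X'$. By the ramification formula, $(Y,D_Y)$ is lc, and $K_{\Ff}$ pulls back to the difference of $K_Y+D_Y$ and the pullback of $K_{C'}+\Sigma'$. The pair $(X',D')$ is also lc, and $Y\setminus D_Y\cong X'\setminus D'$. Hence the two pairs have the same log pluricanonical forms over every open subset of $C'$. Thus $e\vol(\Ff)=\vol(\omega_{X'/C'})$, which equals $\omega_{X'/C'}^2$ because $\omega_{X'/C'}$ is nef.
\end{proof}

\begin{setup}\label{setup}
We fix the following data.
\begin{enumerate}
\item $f: X\rightarrow C$ is a non-isotrivial fibration of genus $g\geq 2$, and $n:=3g-3$.
\item $\Sigma\subset C$ is a finite set of at least three points containing the critical values of $f$. We put $C^\circ:=C\setminus\Sigma$, and $\Hh\rightarrow C^\circ$ is the universal cover.
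\item $\Tt\subset\Cc^n$ is the Teichm\"uller space of genus $g$, realized as a bounded domain by the Bers embedding. The group $\Mod_g$ acts on it properly discontinuously by biholomorphisms.
\item $\Gamma:=\Gamma_f$ is the image of the monodromy $\pi_1(C^\circ)\rightarrow\Mod_g$, and $\Phi:\Hh\rightarrow\Tt$ is the classifying map. It is holomorphic, equivariant, and non-constant.
\end{enumerate}
\end{setup}

\subsection{Free subgroups}

\begin{thm}[{\cite{Bre08}, \cite{Man10}}]\label{thm: tits}
For every positive integer $d$ there is an integer $N_d$ with the following property. Let $G$ be $\GL_d(k)$ for a field $k$, or $\Mod_h$ with $2\leq h\leq d$. Let $1\in S\subset G$ be a finite symmetric set. Then either $S$ generates a virtually solvable group, or $S^{N_d}$ contains two elements that freely generate a free group. In particular, $N(G)\leq N_d$.
\end{thm}

\begin{lem}\label{lem: N}
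If $Q\rightarrow G_1\times\dots\times G_s$ is a homomorphism with amenable kernel, then $N(Q)\leq\max_iN(G_i)$.
\end{lem}
\begin{proof}
Amenability is preserved by subgroups and extensions. So if $S\subset Q$ generates a non-amenable group, then so does its image in some $G_i$. Any lifts of two free generators are again free generators.
\end{proof}

\begin{lem}\label{lem: kesten}
Suppose that $a,b\in Q$ freely generate a free group. Then every unit vector $\xi\in\ell^2(Q)$ satisfies $\max\{\|a\xi-\xi\|,\|b\xi-\xi\|\}>\frac12$.
\end{lem}
\begin{proof}
As a representation of $\langle a,b\rangle$, the space $\ell^2(Q)$ is a sum of copies of the regular representation. By \cite{Kes59}, the operator $a+a^{-1}+b+b^{-1}$ has norm $2\sqrt3$. Hence
$$\|a\xi-\xi\|^2+\|b\xi-\xi\|^2\geq 4-2\sqrt3>\frac12.\qedhere$$
\end{proof}

\section{The Bergman metric on the base}\label{sec: bergman}

\begin{nota}\label{nota: bergman}
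In the situation of Set-up \ref{setup}, let $K(x,y)$ be the Bergman kernel of $\Tt$ with respect to Lebesgue measure $dy$. For $\gamma\in\Mod_g$ with complex Jacobian $J_\gamma$, we have
\begin{equation}\label{equ: transformation}
K(\gamma x,\gamma y)J_\gamma(x)\overline{J_\gamma(y)}=K(x,y).
\end{equation}
The map $v:\Hh\rightarrow L^2(\Tt)$ given by $v(z):=K(\Phi(z),\cdot)$ is holomorphic, and $\|v(z)\|^2=K(\Phi(z),\Phi(z))>0$. We define
\begin{equation}\label{equ: b}
b:=\frac{\partial^2}{\partial z\partial\bar z}\log\|v\|^2=\frac{1}{\|v\|^2}\left\|v'-\frac{\langle v',v\rangle}{\|v\|^2}v\right\|^2,\qquad u(z,y):=\frac{|K(\Phi(z),y)|}{\|v(z)\|}.
\end{equation}
By \eqref{equ: transformation}, $b\,|dz|^2$ descends to a smooth semi-positive conformal metric $\mathfrak b$ on $C^\circ$. Also, $u(z,y)^2dy$ is a probability measure on $\Tt$ which depends equivariantly on $z$.
\end{nota}

\subsection{Bound of the area}

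\begin{prop}\label{prop: area}
In the situation of Set-up \ref{setup},
$$\Area(C^\circ,\mathfrak b)\leq\pi\big(\kappa(f)+\lambda(f)\big).$$
\end{prop}
\begin{proof}
Both sides are multiplied by $e$ under a base change of degree $e$, and neither changes when $\Sigma$ is enlarged. So we may assume that $f$ has a stable model over $C$, with moduli map $\varphi: C\rightarrow\overline{\mathcal M}_g$. Let
$$L:=\varphi^*\omega_{\overline{\mathcal M}_g}(\delta).$$
The canonical class of the stack is $13\lambda-2\delta$ (\cite{HM82}, \cite[Chapter XIII, \S 7]{ACG11}). By \eqref{equ: slope},
$$\deg L=13\lambda(f)-\delta(f)=\kappa(f)+\lambda(f).$$
By \eqref{equ: transformation}, the formula $\|dx_1\wedge\dots\wedge dx_n\|^2:=K(x,x)^{-1}$ defines a hermitian metric on the canonical bundle of $\mathcal M_g=[\Tt/\Mod_g]$. Thus we get a metric on $L$ over $\varphi^{-1}(\mathcal M_g)$. Its first Chern form is $\frac{i}{2\pi}b\,dz\wedge d\bar z$, which is $\frac1\pi$ times the area form of $\mathfrak b$.

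Let $p\in C$ be a point whose stable fiber has $k\geq 1$ nodes, and let $\sigma$ be a generator of $L$ near $p$. We claim that $-\log\|\sigma\|^2$ is bounded above near $p$.

Choose a polydisc $\Delta^n$ centered at a point over $\varphi(p)$ in an \'etale chart of finite type of $\overline{\mathcal M}_g$, such that the boundary is $\{t_1\cdots t_k=0\}$. Let $U:=(\Delta^*)^k\times\Delta^{n-k}$, let $\widetilde U$ be its universal cover, and let $j:\widetilde U\rightarrow\Tt$ be the classifying map, which is a local biholomorphism. The chart is quasi-finite over the coarse moduli space, so there is an integer $m$ such that any given curve occurs over at most $m$ points of $U$. The deck group $\Zz^k$ acts on $\Tt$ through the Dehn twists along the vanishing cycles. These twists generate a free abelian group of rank $k$, which acts freely on $\Tt$ since stabilizers are finite. Therefore every fiber of $j$ has at most $m$ points.

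It follows that $\|j^*\theta\|_{L^2}^2\leq m\|\theta\|_{L^2}^2$ for every holomorphic $n$-form $\theta$ on $\Tt$. By the extremal property of the Bergman kernel, the pullback of the Bergman volume form of $\Tt$ is at most $m$ times that of $\widetilde U$. As $\widetilde U$ is biholomorphic to a polydisc, the latter is a constant multiple of
$$\prod_{i\leq k}\frac{|dt_i|^2}{|t_i|^2(\log|t_i|)^2}\cdot\prod_{i>k}\frac{|dt_i|^2}{(1-|t_i|^2)^2}.$$
We may take $\sigma$ to be the pullback of $\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_k}{t_k}\wedge dt_{k+1}\wedge\dots\wedge dt_n$. Then near $p$, the function $\|\sigma\|^{-2}$ is at most a constant times $\prod_{i\leq k}(\log|t_i|)^{-2}$. This proves the claim.

The function $-\log\|\sigma\|^2$ is subharmonic on a punctured neighborhood of $p$, so by the claim it extends as a subharmonic function across $p$. Hence the metric extends to a singular metric on $L$ whose Chern current is a positive measure on $C$. This measure has total mass $\deg L$, and its mass on $C^\circ$ is $\frac1\pi\Area(C^\circ,\mathfrak b)$.
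\end{proof}

\subsection{Almost invariant vectors}

Choose a Borel set $E\subset\Tt$ meeting each $\Gamma$-orbit exactly once. Let $w(y):=|\operatorname{Stab}_\Gamma(y)|^{-1}$ for $y\in E$, and $w(y):=0$ otherwise. Then
\begin{equation}\label{equ: w}
\sum_{\gamma\in\Gamma}w(\gamma^{-1}y)=1\quad\text{for all }y\in\Tt.
\end{equation}
This also holds when $g=2$ and $\Gamma$ contains the hyperelliptic involution, which acts trivially on $\Tt$.

\begin{prop}\label{prop: lipschitz}
In the situation of Set-up \ref{setup}, let $q:\Gamma\rightarrow Q$ be a surjective homomorphism. Then there is a $\pi_1(C^\circ)$-equivariant map $\xi$ from $\Hh$ to the unit sphere of $\ell^2(Q)$, such that $\|\xi(z_1)-\xi(z_0)\|$ is at most the $\mathfrak b$-length of any piecewise smooth path from $z_0$ to $z_1$.
\end{prop}
\begin{proof}
Let $z(t)$ be such a path. Choose a real function $\vartheta(t)$ such that the unit vector
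$$e(t):=\exp(i\vartheta(t))\,\frac{v(z(t))}{\|v(z(t))\|}$$
satisfies $\langle e'(t),e(t)\rangle=0$. By \eqref{equ: b}, $\|e'(t)\|^2=b(z(t))|z'(t)|^2$. Since $|e(t)|=u(z(t),\cdot)$ as functions on $\Tt$, the distance $\|u(z_1,\cdot)-u(z_0,\cdot)\|_{L^2}$ is at most the length of the path.

For $s\in Q$, put
$$w_s(y):=\sum_{q(\gamma)=s}w(\gamma^{-1}y),\qquad \xi(z)(s):=\left(\int_{\Tt}u(z,y)^2w_s(y)\,dy\right)^{1/2}.$$
By \eqref{equ: w}, $\sum_sw_s=1$, so $\xi(z)$ is a unit vector. The map $\xi$ is equivariant because the measures $u(z,y)^2dy$ are, and $w_s(\gamma y)=w_{q(\gamma)^{-1}s}(y)$. Finally, the triangle inequality in each $L^2(\Tt,w_s\,dy)$ gives
$$\|\xi(z_1)-\xi(z_0)\|^2\leq\sum_{s\in Q}\int_{\Tt}\big(u(z_1,y)-u(z_0,y)\big)^2w_s(y)\,dy=\|u(z_1,\cdot)-u(z_0,\cdot)\|_{L^2}^2.\qedhere$$
\end{proof}

\section{Covers of multiplicity two}\label{sec: covers}

A cover has \emph{multiplicity at most two} if no point lies in three of its members.

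\subsection{Surfaces of small area}

\begin{lem}[cf. \cite{Gut17,Pap20}]\label{lem: width}
Let $r>0$, and let $M$ be a closed connected Riemannian surface of area $A<r^2$. Then $M$ has a finite cover of multiplicity at most two by connected open sets of diameter at most $4r$.
\end{lem}
\begin{proof}
Call a compact set $Y\subset M$ \emph{separating} if every component of $M\setminus Y$ has diameter at most $4r$. Let $|Y|$ denote the one-dimensional Hausdorff measure. The $1$-skeleton of a fine triangulation is separating, so the infimum $\ell$ of $|Y|$ over separating sets is finite. Choose a separating $Y$ with
$$|Y|<\ell+r-\frac Ar.$$

We claim that every component of $Y$ has diameter less than $r$. Otherwise, some component contains a point $y$ and a point at distance at least $r$ from $y$. The distance from $y$ then maps $Y\cap B(y,r)$ onto $[0,r)$, where $B(y,r)$ is the open ball. Hence $|Y\cap B(y,r)|\geq r$. By the coarea formula, there is $s\in[r,2r]$ such that the sphere $S(y,s)$ has measure at most $\frac Ar$. Let
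$$Y':=\big(Y\setminus B(y,s)\big)\cup S(y,s).$$
Each component of $M\setminus Y'$ lies either in $B(y,s)$ or in a component of $M\setminus Y$. So $Y'$ is separating. But $|Y'|\leq|Y|-r+\frac Ar<\ell$, a contradiction.

Since $Y$ is compact, each of its components has arbitrarily small neighborhoods that are open and closed in $Y$. By the claim, $Y$ is therefore a disjoint union of finitely many compact sets of diameter less than $2r$. Enlarge them to pairwise disjoint open subsets of $M$ of diameter less than $4r$. The components of these open sets, together with the components of $M\setminus Y$, form a cover of multiplicity at most two. We take a finite subcover.
\end{proof}

\subsection{Primitives on the Siegel disc}

Let $\Dd$ be the set of complex symmetric $k\times k$ matrices of operator norm less than $1$. It is the period domain for polarized real Hodge structures of weight one and rank $2k$. The group $\Sp(2k,\Rr)$ acts transitively on $\Dd$. The action extends continuously to the closure and preserves the compact set $\mathcal S$ of symmetric unitary matrices. Put $d^c:=\frac{i}{4\pi}(\bar\partial-\partial)$ and
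$$h(Z,W):=\det(1-Z\overline W),\qquad \eta:=-dd^c\log h(Z,Z).$$
Then $\eta$ is an invariant K\"ahler form on $\Dd$.

\begin{lem}\label{lem: primitives}
To each probability measure $\nu$ on $\mathcal S$ one can attach a smooth real $1$-form $\alpha_\nu$ on $\Dd$, such that:
\begin{enumerate}
\item $d\alpha_\nu=\eta$, and $\gamma^*\alpha_{\gamma_*\nu}=\alpha_\nu$ for all $\gamma\in\Sp(2k,\Rr)$.
\item $\alpha_\nu-\alpha_{\nu'}$ is the differential of a bounded function, for all $\nu,\nu'$.
\item $\alpha_\nu$ is bounded with respect to the Kobayashi metric, uniformly in $\nu$.
\end{enumerate}
\end{lem}
\begin{proof}
For $W\in\mathcal S$, let
$$\phi_W(Z):=\log\frac{|h(Z,W)|^2}{h(Z,Z)},\qquad\text{and put}\qquad\alpha_\nu:=\int_{\mathcal S}d^c\phi_W\,d\nu(W).$$
Since $\|Z\overline W\|<1$, the function $F_W(Z):=\operatorname{tr}\log(1-Z\overline W)$, defined by the power series, is a holomorphic logarithm of $h(Z,W)$. So $dd^c\phi_W=\eta$. We have
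$$h(\gamma Z,\gamma W)=h(Z,W)\,j(\gamma,Z)^{-1}\,\overline{j(\gamma,W)}^{\,-1},$$
where $j$ is the usual determinant automorphy factor. Hence $\phi_{\gamma W}(\gamma Z)-\phi_W(Z)$ does not depend on $Z$. This proves (1).

The eigenvalues of $1-Z\overline W$ have positive real part, so $|\operatorname{Im}F_W|<\frac{k\pi}{2}$. Now (2) follows from
$$\alpha_\nu-\alpha_{\nu'}=\frac{1}{2\pi}\,d\int_{\mathcal S}\operatorname{Im}F_W\,d(\nu-\nu')(W).$$
By (1) and transitivity, it is enough to check (3) at $Z=0$, where it follows from the compactness of $\mathcal S$.
\end{proof}

\subsection{Amenable covers}

\begin{prop}\label{prop: amenable cover}
Let $C$ be a smooth projective curve, $\Sigma\subset C$ a finite set, and $\mathbb V$ a polarized real variation of Hodge structure of type $(1,0)+(0,1)$ on $C^\circ:=C\setminus\Sigma$. Suppose that $C$ has a finite cover of multiplicity at most two by connected open sets $U_i$, such that the monodromy group of $\mathbb V$ on each $U_i^\circ:=U_i\setminus\Sigma$ is amenable. Then the period map of $\mathbb V$ is constant.
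\end{prop}
\begin{proof}
Let $P$ be the period map from the universal cover of $C^\circ$ to $\Dd$. The form $P^*\eta$ descends to a semi-positive form $\eta_C$ on $C^\circ$. It suffices to show that $\int_{C^\circ}\eta_C=0$.

\medskip

\noindent\textbf{Step 1}. We construct local primitives. Fix a component $\widetilde U_i$ of the preimage of $U_i^\circ$ in the universal cover. Its stabilizer acts on $\mathcal S$ through an amenable group, so it fixes a probability measure $\nu_i$. By Lemma \ref{lem: primitives}(1), $P^*\alpha_{\nu_i}|_{\widetilde U_i}$ descends to a form $\alpha_i$ on $U_i^\circ$ with $d\alpha_i=\eta_C$. On every other component of the preimage of $U_i^\circ$, the pullback of $\alpha_i$ is $P^*\alpha_\nu$ for a translate $\nu$ of $\nu_i$.

\medskip

\noindent\textbf{Step 2}. We patch them together. Let $c$ be a loop in $U_i^\circ\cap U_j^\circ$. The lifts of the powers $c^l$ with a fixed starting point all lie in one component of the preimage of $U_i^\circ$, and in one component of the preimage of $U_j^\circ$. By Lemma \ref{lem: primitives}(2), the numbers $l\int_c(\alpha_i-\alpha_j)$ are bounded, so $\int_c(\alpha_i-\alpha_j)=0$. Thus we may write
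$$\alpha_i-\alpha_j=dG_{ij}\quad\text{on }U_i^\circ\cap U_j^\circ,\qquad G_{ji}=-G_{ij}.$$
Let $\{\psi_i\}$ be a partition of unity on $C$ subordinate to $\{U_i\}$. On $U_i^\circ$, consider the form
$$\alpha_i-d\sum_{j\neq i}\psi_jG_{ij}.$$
Since the cover has multiplicity at most two, on $U_i\cap U_j$ we have $\psi_i+\psi_j=1$, and all the other $\psi_l$ vanish. So these forms agree on overlaps, and define a form $\alpha$ on $C^\circ$ with $d\alpha=\eta_C$.

\medskip

\noindent\textbf{Step 3}. We apply Stokes' theorem. Let $p\in\Sigma$, choose $i$ with $p\in U_i$, and let $c_\epsilon$ be the circle of radius $\epsilon$ in a coordinate disc around $p$ contained in $U_i$. Then $\int_{c_\epsilon}\alpha=\int_{c_\epsilon}\alpha_i$. Holomorphic maps do not increase the Kobayashi metric. By Lemma \ref{lem: primitives}(3), this integral is therefore bounded by a constant times the hyperbolic length of $c_\epsilon$ in the punctured disc, which tends to $0$ with $\epsilon$. Hence $\int_{C^\circ}\eta_C=0$.
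\end{proof}

\section{Proof of the main theorems}\label{sec: proofs}

\subsection{Proof of Theorem \ref{thm: explicit}}

\begin{prop}\label{prop: area lower bound}
In the situation of Set-up \ref{setup}, let $\mathbb V$ and $Q$ be as in Theorem \ref{thm: explicit}, and assume that $N:=N(Q)$ is finite. Then
$$\Area(C^\circ,\mathfrak b)\geq\frac{1}{484N^2}.$$
\end{prop}
\begin{proof}
Let $r:=\frac{1}{22N}$, and suppose that $\Area(C^\circ,\mathfrak b)<r^2$.

\medskip

\noindent\textbf{Step 1}. We replace $\mathfrak b$ by a Riemannian metric on $C$. Choose disjoint coordinate discs around the points of $\Sigma$. In one of them, let $l(s)$ be the $\mathfrak b$-length of the circle of radius $s$. By the Cauchy--Schwarz inequality,
$$\int\frac{l(s)^2}{2\pi s}\,ds\leq\Area(C^\circ,\mathfrak b)<\infty,$$
so $\liminf_{s\to0}l(s)=0$. Thus there are open coordinate discs $D_p$ centered at the points $p\in\Sigma$, with disjoint closures, whose boundary circles have total $\mathfrak b$-length less than $r$. Let $C_0:=C\setminus\bigcup_pD_p$, and let $\varrho: C^\circ\rightarrow C_0$ be the radial deformation retraction.

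Take a smooth function $\psi: C\rightarrow[0,1]$ which equals $1$ on $C_0$ and vanishes near $\Sigma$. Take also a smooth conformal metric $\mathfrak m_0$ on $C$, and put $\mathfrak m:=\psi\mathfrak b+\tau\mathfrak m_0$ with $\tau>0$. If $\tau$ is small enough, then $\Area(C,\mathfrak m)<r^2$, and the circles $\partial D_p$ have total $\mathfrak m$-length less than $r$. Moreover, $\mathfrak m\geq\mathfrak b$ on $C_0$. From now on, lengths are measured with $\mathfrak m$.

By Lemma \ref{lem: width}, $C$ has a finite cover of multiplicity at most two by connected open sets of diameter at most $4r$. Fix a member $U$ of this cover. Let $V:=\varrho(U\setminus\Sigma)$, and fix $x\in V$.

\medskip

\noindent\textbf{Step 2}. We show that every loop in $V$ based at $x$ is homotopic in $C_0$ to a product of loops in $C_0$ based at $x$ of length at most $11r$.

First, any two points $\varrho(y),\varrho(y')$ with $y,y'\in U\setminus\Sigma$ are joined in $C_0$ by a path of length at most $5r$. Indeed, join $y$ to $y'$ in $C$ by a path of length at most $4r$. For each $p$ in turn, if the path meets $\overline{D_p}$, replace the part between its first and last points in $\overline{D_p}$ by an arc of $\partial D_p$. If $y$ or $y'$ lies in $D_p$, the arc is taken to start at $\varrho(y)$ or to end at $\varrho(y')$. Each circle is used at most once, so the length increases by less than $r$.

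Now cut a loop in $V$ into arcs so small that each is homotopic in $C_0$, with fixed endpoints, to a path of length at most $r$. Join the endpoints of these arcs to $x$ by paths in $C_0$ of length at most $5r$. This gives the required product.

\medskip

\noindent\textbf{Step 3}. We show that the monodromy group of $\mathbb V$ on $U\setminus\Sigma$ is amenable. Let $S\subset Q$ be the set of images of the loops in $C_0$ based at $x$ of length at most $11r$. It is symmetric and contains $1$, and it is finite because $C_0$ is compact. By Step 2, the image of $\pi_1(U\setminus\Sigma)$ in $Q$ is conjugate to a subgroup of $\langle S\rangle$.

Since $\mathfrak m\geq\mathfrak b$ on $C_0$, Proposition \ref{prop: lipschitz} provides a unit vector $\xi\in\ell^2(Q)$ with $\|s\xi-\xi\|\leq 11r$ for all $s\in S$. Hence
$$\|s\xi-\xi\|\leq 11rN=\frac12\quad\text{for all }s\in S^N.$$
By Lemma \ref{lem: kesten}, $S^N$ does not contain two free generators of a free group. By the definition of $N$, the group $\langle S\rangle$ is amenable. As the monodromy of $\mathbb V$ factors through $Q$, its monodromy group on $U\setminus\Sigma$ is amenable as well.

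\medskip

Step 3 applies to every member of the cover. By Proposition \ref{prop: amenable cover}, the period map of $\mathbb V$ is constant, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: explicit}]
We may assume that $N:=N(Q)$ is finite. By Lemma \ref{lem: vol is kappa}, \eqref{equ: slope}, and Propositions \ref{prop: area} and \ref{prop: area lower bound},
$$\vol(\Ff)=\kappa(f)\geq\frac23\big(\kappa(f)+\lambda(f)\big)\geq\frac{2}{3\pi}\Area(C^\circ,\mathfrak b)\geq\frac{1}{726\pi N^2}>\frac{1}{2300N^2}.\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{thm: linear} and Corollary \ref{cor: products}}

\begin{proof}[Proof of Theorem \ref{thm: linear} and Corollary \ref{cor: products}]
Let $\mathbb V:=R^1f_*\Rr$. By the Torelli theorem, its period map is non-constant. Let $Q$ be the group to which the hypothesis applies, that is, $\Gamma_f$ or its image in $\Sp(2g,\Zz)$. By Theorem \ref{thm: tits} and Lemma \ref{lem: N}, $N(Q)\leq N_d$. By Theorem \ref{thm: explicit}, we may take $c(d)=c'(d)=\frac{1}{2300N_d^2}$.
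\end{proof}

\subsection{Proof of Theorem \ref{thm: spectral} and Corollary \ref{cor: injective}}

\begin{proof}[Proof of Theorem \ref{thm: spectral}]
We use Set-up \ref{setup} and Notation \ref{nota: bergman}. The surface $\widehat C$ is obtained from the Galois cover of $C^\circ$ with group $\Gamma$ by filling in the punctures over the points $p$ with $m_p<\infty$. At such a puncture the local monodromy is trivial, so the stable fiber is smooth. Hence $\Phi$ induces a non-constant $\Gamma$-equivariant holomorphic map $\widehat C\rightarrow\Tt$. In particular, $\widehat C$ is hyperbolic. Let $dA$ be its area form, and let $\Omega\subset\widehat C$ be a fundamental domain for $\Gamma$. By the Gauss--Bonnet formula, $\Omega$ has area $2\pi\chi(f)$.

For $y\in\Tt$, the function $u_y:=u(\cdot,y)$ is a locally Lipschitz function on $\widehat C$. In a local coordinate $z$, wherever $u_y\neq0$ we have
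$$4\left|\frac{\partial u_y}{\partial z}\right|^2=\frac{1}{\|v\|^2}\left|v'(z)(y)-\frac{\langle v',v\rangle}{\|v\|^2}v(z)(y)\right|^2,$$
and $du_y=0$ almost everywhere on the zero set of $u_y$. The left hand side is the Euclidean energy density of $u_y$, and the Dirichlet energy is conformally invariant. So \eqref{equ: b} gives
$$\int_\Omega\int_{\Tt}|du_y|^2\,dy\,dA\leq\Area(C^\circ,\mathfrak b),\qquad\int_\Omega\int_{\Tt}u_y^2\,dy\,dA=2\pi\chi(f).$$
By \eqref{equ: transformation}, the measures $|du_y|^2\,dy\,dA$ and $u_y^2\,dy\,dA$ on $\widehat C\times\Tt$ are invariant under the diagonal action of $\Gamma$. Unfolding by means of \eqref{equ: w}, we obtain
$$\int_{\Tt}w(y)\int_{\widehat C}|du_y|^2\,dA\,dy\leq\Area(C^\circ,\mathfrak b),\qquad\int_{\Tt}w(y)\int_{\widehat C}u_y^2\,dA\,dy=2\pi\chi(f).$$
By Proposition \ref{prop: area}, both integrals are finite. Thus $u_y\in W^{1,2}(\widehat C)$ for almost every $y$ with $w(y)>0$. Since $\widehat C$ is complete, compactly supported functions are dense in $W^{1,2}(\widehat C)$, so for such $y$ we have
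$$\mu_0(f)\int_{\widehat C}u_y^2\,dA\leq\int_{\widehat C}|du_y|^2\,dA.$$
Integrating against $w(y)\,dy$ and applying Proposition \ref{prop: area}, we get
$$2\pi\,\mu_0(f)\,\chi(f)\leq\Area(C^\circ,\mathfrak b)\leq\pi\big(\kappa(f)+\lambda(f)\big).\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: injective}]
By assumption, $\widehat C$ is simply connected. So it is the hyperbolic plane, and $\mu_0(f)=\frac14$. By Lemma \ref{lem: vol is kappa}, \eqref{equ: slope}, and Theorem \ref{thm: spectral},
$$\vol(\Ff)\geq\frac23\big(\kappa(f)+\lambda(f)\big)\geq\frac{\chi(f)}{3}.$$
The canonical class of a hyperbolic orbifold curve has degree at least $\frac1{42}$, which gives the second inequality.
\end{proof}

\begin{rem}
The factor $\mu_0(f)$ in Theorem \ref{thm: spectral} cannot be replaced by a positive constant. A base change of degree two doubles $\kappa(f)$ and $\lambda(f)$, while it makes $\chi(f)$ arbitrarily large if it is branched at many general points.
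\end{rem}

\begin{rem}
The constant $N_d$ in Theorem \ref{thm: tits} necessarily depends on $d$ (see \cite{Bre08}). So applying Theorem \ref{thm: explicit} to an arbitrary subgroup of $\Sp(2g,\Zz)$ only gives a bound depending on $g$. For arbitrary fibrations, our results restrict the possible counterexamples to Question \ref{ques: main}: if $f_i$ are non-isotrivial fibrations with $\kappa(f_i)\rightarrow0$, then $N(\Gamma_{f_i})\rightarrow\infty$ and $\mu_0(f_i)\rightarrow0$. We do not know whether such a sequence exists.
\end{rem}

\end{document}
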